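\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=2.9cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Collapsing-tube blow-up and its rate]
{Collapsing-tube type II blow-up for the cubic heat equation: a short construction and a corrected rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Del Pino, Musso, Wei and Zhou recently stated that $u_t=\Delta u+u^3$, in dimensions $n\ge5$, has solutions concentrating in a tube of thickness $\la(t)\sim\kappa(T-t)|\log(T-t)|^{-n/(n-2)}$ around a collapsing $(n-4)$-sphere. We give a short construction of collapsing-tube blow-up for every $n\geq 5$, and find that the logarithmic exponent has to be corrected. The thickness is
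\[
\la(t)\sim\kappa\,\frac{T-t}{|\log(T-t)|^{1+\frac45\Theta}},
\]
where $\Theta>1$ is the Gaussian density of the shrinking sphere. We also prove that the exponent $n/(n-2)$ is impossible for solutions that approach a single tube in the scale-invariant uniform norm, and that the solutions change sign. The proofs use the bubble without corrections, two energy inequalities, and a three-parameter shooting argument.
\end{abstract}

\maketitle

\section{Introduction}

A solution of
\begin{equation}\label{eq}
u_t=\Delta u+u^3
\end{equation}
that becomes unbounded at time $T$ has type I blow-up if $\sqrt{T-t}\,\|u(\cdot,t)\|_\infty$ stays bounded, and type II blow-up otherwise. In $\R^n$ with $n\le3$ only type I occurs \cite{GMS}. In the critical dimension $n=4$, type II singularities arise by concentration of the Aubin--Talenti bubble
\[
U(y)=\frac{2\sqrt2}{1+|y|^2},\qquad \Delta U+U^3=0\quad\text{in }\R^4,
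\]
at the scale $(T-t)|\log(T-t)|^{-2}$. This was predicted in \cite{FHV} and proved in \cite{Sch}; see also \cite{DMWZ4}.

For $n\ge5$ the equation is supercritical. Radial type II solutions exist above the Joseph--Lundgren exponent \cite{HV}, and are excluded below it under suitable hypotheses \cite{MM}. Nonradial mechanisms for supercritical heat equations were found in \cite{CMR2,DMW}. In \cite{DMWZ}, del Pino, Musso, Wei and Zhou proposed a new one: the bubble $U$ is placed in the four directions normal to an $(n-4)$-sphere, and the sphere shrinks to a point by mean curvature. The geometry, the leading profile and the law for the radius in the present paper are all due to them.

\subsection{Blow-up along a shrinking tube and its rate}

Write $x=(x^*,z)\in\R^{n-3}\times\R^3$ and $r=|x^*|$. We call a function \emph{symmetric} if it depends only on $(r,z)$ and is invariant under $z\mapsto-z$. For $\la,\xi>0$ put
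\[
U_{\la,\xi}(r,z)=\frac1\la\,U\Big(\frac{(r-\xi,z)}{\la}\Big).
\]
We give the relation $u\sim U_{\la,\xi}$ the following meaning: in a fixed neighborhood of the origin,
\begin{equation}\label{close}
|u(x,t)-U_{\la(t),\xi(t)}(r,z)|\le\epsilon(t)\Big(\frac1{\la(t)+|(r-\xi(t),z)|}+\frac1{\sqrt{T-t}}\Big),
\qquad \lim_{t\nearrow T}\epsilon(t)=0 .
\end{equation}
Let
\[
k=n-4,\qquad \Theta=|\mathbb S^k|\Big(\frac{k}{2\pi e}\Big)^{k/2},\qquad \gamma=\frac45\,\Theta .
\]
The number $\Theta$ is Huisken's Gaussian density \cite{Hu} of the shrinking $k$-sphere.

\begin{theorem}\label{thm1}
Let $n\ge5$, and let $\Omega$ be $\R^n$ or a smooth bounded domain containing the origin. For every sufficiently small $T>0$ there are smooth initial data, and smooth boundary data if $\Omega$ is bounded, such that the solution of \eqref{eq} in $\Omega$ blows up at time $T$, and only at the origin. It satisfies \eqref{close} in all of $\Omega$ with $\epsilon(t)=C(T-t)^{1/5}$, where, for some $\kappa>0$,
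\[
\xi(t)=\sqrt{2(n-4)(T-t)}+O(T-t),\qquad
\la(t)=(\kappa+o(1))\,\frac{T-t}{|\log(T-t)|^{1+\gamma}} .
\]
In particular the blow-up is of type II. The solution is radial in $x^*$ and in $z$, and for $\Omega=\R^n$ its initial datum has compact support.
\end{theorem}

This is the statement of \cite[Theorem 1.1]{DMWZ}, except that the exponent given there is $\frac n{n-2}$ instead of $1+\gamma$. The change is forced.

\begin{theorem}\label{thm2}
Let $n\ge5$, and let $u$ be a symmetric classical solution of \eqref{eq} in $\{|x|<r_0\}\times(0,T)$ satisfying \eqref{close}. Suppose that $\la,\xi$ are continuous and that, for some $\kappa>0$ and $p>1$,
\[
\xi(t)=(1+o(1))\sqrt{2(n-4)(T-t)},\qquad \la(t)=(\kappa+o(1))\,\frac{T-t}{|\log(T-t)|^{p}} .
\]
Then $p=1+\gamma$, and $u(\cdot,t)$ changes sign for all $t$ close to $T$.
\end{theorem}

We check in Section \ref{sec2} that $\Theta>1$. Hence
\[
1+\gamma>\frac95>\frac53\ge\frac n{n-2}\qquad\text{for all }n\ge5 .
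\]
For $n=5$, for instance, $1+\gamma=1+\frac45\sqrt{2\pi/e}\approx2.216$. Thus \emph{we do not prove the theorem of \cite{DMWZ} with its printed exponent. We show that it is false in the sense \eqref{close}, and we prove the corrected statement.} The positivity announced in \cite{DMWZ} fails as well.

The symbol $\sim$ is not defined in the statement in \cite{DMWZ}, but \eqref{close} is weaker than the bounds asserted in its proof. The remainder there has an inner part $\la^{-1}\eta_R\phi$, for which the norms used give $|\phi(y,t)|=o(1)(1+|y|)^{-1}$, and outer parts that are estimated by constants and logarithms. Theorem \ref{thm2} does not address solutions that resemble the bubble only in the core of the tube and have further singular structure elsewhere.

\subsection{Main difficulties and ideas}

We work in the similarity variables of Giga and Kohn \cite{GK}, with time $s=-\log(T-t)$. The sphere is then asymptotically at rest, and the bubble has scale $\mu=\la/\sqrt{T-t}$.

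\medskip
\noindent(1) \emph{A local scaling law.} To leading order, the rescaled solution is the bubble plus a function $-\sqrt2A(s)$ of time only. Testing the equation against $1$ and against the scaling mode gives, formally,
\[
A'=-\tfrac12A-\tfrac\Theta2\,\mu,\qquad |\log\mu|\,\big(\mu'-\tfrac34\mu\big)=-A .
\]
If $\mu'\approx-\mu/2$, the second equation says that $\mu\approx 8A/(5s)$. The first then gives $A\approx Ce^{-s/2}s^{-\gamma}$. These two equations replace the integro-differential equation of \cite{DMWZ}.

\medskip
\noindent(2) \emph{No correction of the bubble.} A relative error $s^{-c}$ in the relation $\mu\approx8A/(5s)$ is harmless for any $c>0$. Rough estimates for the remainder are therefore enough. We obtain them from the Giga--Kohn energy and from an $H^{-1}$ estimate for the solution itself. Neither involves derivatives of the parameters, and no linear parabolic theory around the bubble is needed.

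\medskip
\noindent(3) \emph{One set of estimates for both theorems.} The differential inequalities are proved for every solution that stays close to the tube. Theorem \ref{thm1} follows by choosing three unstable parameters, and Theorem \ref{thm2} by integrating the same inequalities from $s=\infty$.

\medskip
Several tools are borrowed. Controlling the remainder by the energy dissipation is an idea from \cite{CMR1,KM}. Correcting a modulation parameter by a projection of the remainder is standard; see \cite{RS}, and \cite{Kim} for a version close to ours. The link between type II rates and Hermite modes goes back to \cite{HV,FHV}. Gaussian energy estimates were combined with pointwise bounds in \cite{CMR2}. The shooting argument is of the kind used in \cite{MZ,CMM}.

\subsection{Further remarks on the exponent}

Two steps of \cite{DMWZ} appear to account for the difference. These remarks are not used in the proofs.

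First, the drift $\big(\frac kr-\frac k\xi\big)\partial_rU_{\la,\xi}$ has a nonzero spherical mean. On the tail of the bubble this mean is asymptotically one quarter of $-\dot\la\,\partial_\la U_{\la,\xi}$. It is noted in \cite[Section 7.2]{DMWZ} that the two terms are comparable, but the drift is not included in the scaling law. It produces our factor $\frac45$.

Second, the contribution of the distant past is computed in \cite[Appendix B.2]{DMWZ} from an expansion for small values of $A_n=\sqrt{2k(T-s)/(t-s)}$, in the notation of that paper. This quantity is never less than $\sqrt{2k}$. The expansion replaces the sphere by its center, and so does not see $\Theta$.

\medskip
Section \ref{sec2} introduces the approximate solution and Section \ref{sec3} the decomposition. The remainder is estimated in Sections \ref{sec4} and \ref{sec5}, and the reduced equations are derived in Section \ref{sec6}. Both theorems are proved in Section \ref{sec7}. Two technical lemmas are proved in Appendix \ref{app}.

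\section{Approximate solution and error estimates}\label{sec2}

\subsection{Similarity variables}

All functions below are symmetric. Set
\[
X=(X_1,X')=\frac{(r,z)}{\sqrt{T-t}}\in(0,\infty)\times\R^3,\qquad s=-\log(T-t),\qquad w=\sqrt{T-t}\;u .
\]
Let $q=\sqrt{2k}$. We identify a positive number $\zeta$ with the point $(\zeta,0)$. Define
\[
m(X)=\Big(\frac{X_1}q\Big)^ke^{-(|X|^2-q^2)/4},\qquad b=\nabla\log m=\Big(\frac k{X_1}-\frac{X_1}2,\,-\frac{X'}2\Big).
\]
With $\Delta$ now denoting the Laplacian of $\R^4$, equation \eqref{eq} becomes
\[
w_s=\cS(w):=-\cA w+w^3,\qquad \cA=-\Delta-b\cdot\nabla+\tfrac12 .
\]
We have
\begin{equation}\label{Db}
m(q)=1,\qquad b(q)=0,\qquad \nabla b(q)=-\operatorname{diag}\big(1,\tfrac12,\tfrac12,\tfrac12\big),\qquad \int m\,dX=\frac{16\pi^2}{\Theta}.
\end{equation}
The last identity is $\int_{\R^n}e^{-|x|^2/4}dx=(4\pi)^{n/2}$ in cylindrical coordinates. Since $\nabla^2\log m\le-\frac12\mathrm{Id}$, we have $m\le e^{-|X-q|^2/4}$. Hence $\int m<16\pi^2$, that is, $\Theta>1$.

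Let $\ip\cdot\cdot$ and $\|\cdot\|$ be the inner product and norm of $L^2(m\,dX)$, and put
\[
\|h\|_1^2=\ip{\cA h}h=\|\nabla h\|^2+\tfrac12\|h\|^2,\qquad
\|h\|_{-1}^2=\ip{\cA^{-1}h}h,\qquad \bar h=\frac{\ip h1}{\ip11}.
\]
The operator $\cA$ is the restriction of $-\Delta_{\R^n}+\frac12x\cdot\nabla+\frac12$ to symmetric functions. It acts as $\frac{1+j}2$ on Hermite polynomials of degree $j$, and only even $j$ occur. Therefore
\begin{equation}\label{gap}
\|h\|_{-1}\lesssim\|h\|\lesssim\|h\|_1,\qquad \|h\|^2\le\|h\|_{-1}\|h\|_1,\qquad \|h\|^2\ge\tfrac32\|h\|_{-1}^2\ \text{ if }\bar h=0 .
\end{equation}
The equation is the gradient flow of $E(w)=\frac12\|w\|_1^2-\frac14\int w^4m$. We set $E_0=\frac14\int_{\R^4}U^4$.

\subsection{The approximate solution}

Let $B=\{|X-q|<1\}$. Since $q\ge\sqrt2$, the weight $m$ is smooth and positive on $\overline B$. Fix $\chi\in C_c^\infty(B)$, radial about $q$, with $0\le\chi\le1$ and $\chi=1$ for $|X-q|\le\frac12$. For small $\mu>0$ and $\zeta$ close to $q$, define
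\begin{gather*}
W=\chi\,U_{\mu,\zeta},\qquad Z_0=\partial_\mu W,\qquad Z_1=\partial_\zeta W,\qquad \cE=\cS(W),\qquad H=\cA-3W^2,\\
\theta=\zeta-q,\qquad \ell=|\log\mu|,\qquad y=\frac{X-\zeta}\mu,\qquad d=\min\{\mu+|X-\zeta|,\,1\}.
\end{gather*}
We shall often use the bounds
\[
W\lesssim\mu d^{-2},\qquad |Z_0|\lesssim d^{-2},\qquad |Z_1|+|\nabla W|\lesssim\mu d^{-3},\qquad |\nabla Z_j|+|\partial_\mu Z_j|+|\partial_\zeta Z_j|\lesssim d^{-3},
\]
and the fact that $\int d^{-j}m$ is $O(1)$, $O(\ell)$ or $O(\mu^{4-j})$ according as $j<4$, $j=4$ or $j>4$. The Hardy and Sobolev inequalities in the four-dimensional ball $B$, and duality, give
\begin{equation}\label{hardy}
\|h/d\|+\|h\|_{L^4(B)}\lesssim\|h\|_1,\qquad \|h\|_{-1}\lesssim\|d\,h\| .
\end{equation}

\begin{lemma}\label{lem-err}
Let $\mu+|\theta|$ be small. Then
\begin{gather}
|\cE|\lesssim\mu d^{-2}+\mu|\theta|d^{-3},\qquad |HZ_j|\lesssim d^{-2}+|\theta|d^{-3},\qquad \|W\|+\|\cE\|_{-1}\lesssim\mu\sqrt\ell,\label{err}\\
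-C(\theta^2+\mu^2\ell)\le E(W)-E_0\le C\mu^2\ell.\label{EW}
\end{gather}
Moreover, with $c_U=\int_{\R^4}(\partial_1U)^2$ and a $C^1$ function $P(\mu)=16\pi^2\mu\ell+O(\mu)$,
\begin{equation}\label{table}
\begin{aligned}
\ip\cE{Z_0}&=12\pi^2\mu\ell+O(\mu+\theta^2),&\ip\cE{Z_1}&=c_U\theta+O(\mu+\theta^2),\\
\ip{3W^2}{Z_0}&=8\sqrt2\pi^2+O(\mu+|\theta|),&\ip{3W^2}{Z_1}&=O(\mu+|\theta|),\\
\|Z_0\|^2&=P'(\mu)+O(|\theta|\ell),&\|Z_1\|^2&=c_U+O(\mu+|\theta|),\\
\ip{W^3}1&=8\sqrt2\pi^2\mu\,\big(1+O(\mu+|\theta|)\big),\qquad&\ip{Z_0}{Z_1}&=O(\mu\ell+|\theta|).
\end{aligned}
\end{equation}
\end{lemma}

The proof is a direct computation, given in Appendix \ref{app}.

\section{The modulation scheme}\label{sec3}

We use the classical nondegeneracy of $U$ (see \cite{BE}) in the following form. The operator $\Delta+3U^2$ on $\R^4$ has exactly one positive eigenvalue $\Lambda$. Its eigenfunction $\Psi_2$ is positive and radial, and decays exponentially together with its derivatives. Moreover,
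\begin{equation}\label{nondeg}
\int_{\R^4}|\nabla\phi|^2-3U^2\phi^2\ge0\qquad\text{for }\phi\in\dot H^1(\R^4)\text{ with }\int\phi\Psi_2=0,
\end{equation}
with equality only on the span of $Y_0=-U-y\cdot\nabla U$ and $Y_i=-\partial_iU$, $1\le i\le4$.

Note that $Z_j=\chi\mu^{-2}Y_j(y)$ for $j=0,1$. Fix $\Psi_0,\Psi_1\in C_c^\infty(\{|y|<1\})$, even in the last three variables, such that $\int\Psi_i=0$ and $\int\Psi_iY_j=\delta_{ij}$ for $i,j\in\{0,1\}$. Define
\[
\pi_i(h)=\mu^{-3}\int\chi\,h\,\Psi_i\Big(\frac{X-\zeta}\mu\Big)dX,\qquad i=0,1,2 .
\]
For $i,j\in\{0,1\}$ we have $\pi_i(Z_j)=\mu^{-1}\delta_{ij}$. Also $\pi_2(Z_j)=O(1)$, because $\Psi_2$ is orthogonal to $Y_j$ and decays exponentially. By scaling and the Cauchy--Schwarz inequality,
\begin{equation}\label{pi}
|\pi_i(h)|\lesssim\min\big\{\mu\|h\|_\infty,\ \mu\|d^{-2}h\|,\ \mu^{-1}\|h\|,\ \mu^{-2}\|h\|_{-1}\big\}.
\end{equation}
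The functionals $\mu\partial_\mu\pi_i$ and $\mu\partial_\zeta\pi_i$ have the same form, and obey the same bounds.

We decompose
\begin{equation}\label{dec}
w=W+v,\qquad \pi_0(v)=\pi_1(v)=0 .
\end{equation}
The Jacobian matrix of $(\pi_0(v),\pi_1(v))$ with respect to $(\mu,\zeta)$ is $-\mu^{-1}(\mathrm{Id}+O(\mu\|v\|_\infty))$. Suppose that $\epsilon=\|d(w-W)\|_\infty$ is small for some parameters. By the implicit function theorem, \eqref{dec} is then achieved by a locally unique change of the parameters of size $O(\epsilon\mu)$. After this change $\|dv\|_\infty\lesssim\epsilon$, and the new parameters depend smoothly on $w$.

\begin{definition}\label{def}
Let $p>1$ and $\mu_*(s)=e^{-s/2}s^{-p}$. Let $\delta$ be a $C^1$ function on $[s_0,s_1)$ with
\[
1/s\le\delta\le\delta_*,\qquad -\delta/s\le\delta'\le0 ,
\]
where $\delta_*=\delta_*(n,p)>0$ is a small constant. A solution of $w_s=\cS(w)+f$ is called \emph{tubular} on $[s_0,s_1)$ if it has a decomposition \eqref{dec}, with $C^1$ parameters, such that
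\[
\tfrac12\le\mu/\mu_*\le2,\qquad |\theta|\le\delta,\qquad |v|\le\delta/d,\qquad \|f\|\le\mu^2 .
\]
\end{definition}

Here $w$ is smooth as a function on $\R^n$, and its derivatives grow at most polynomially, locally uniformly in $s$. The term $f$ only serves to localize in Theorem \ref{thm2}.

\medskip
\noindent\textbf{Notation.} Until the end of Section \ref{sec6}, $w$ is tubular. Constants do not depend on $s_0$, $s_1$ or $\delta$, and we decrease $\delta_*$ finitely many times. Since $s\ge1/\delta_*$, the time $s$ is large, $\ell=\frac s2+O(\log s)$, and any fixed positive power of $\mu$ is smaller than any fixed power of $\delta$. We write
\[
D=\|\cS(w)\|,\qquad I=\mu\|d^{-2}v\|,\qquad \alpha=\pi_2(v),\qquad \nu=|\mu'|+|\zeta'|,\qquad N=3Wv^2+v^3 .
\]

\medskip
With this notation,
\begin{equation}\label{Sw}
\cS(w)=\cE-\cA v+(w^3-W^3)=\cE-Hv+N .
\end{equation}
From $|v|\le\delta/d$, $|w^3-W^3|\lesssim W^2|v|+|v|^3$, \eqref{hardy} and \eqref{pi}, we get
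\begin{equation}\label{basic}
|N|\lesssim \frac{v^2}d\le\frac{\delta|v|}{d^2},\qquad |\alpha|\lesssim I\lesssim\min\{\delta,\|v\|_1\},\qquad \|w^3-W^3\|_{-1}\lesssim I+\delta^2\|v\|_1 .
\end{equation}

\begin{lemma}\label{lem-mod}
We have
\begin{gather}
\nu\lesssim D+\mu^2,\qquad \mu\nu\lesssim\|v\|_1+\mu\sqrt\ell,\label{nu}\\
\mu^2\pi_2(\cS(w))=\Lambda\alpha+O(I^2+\mu^2+\mu|\theta|),\label{al0}\\
\mu^2\alpha'=\Lambda\alpha+O(\|v\|_1^2+\theta^2+\mu^2\ell).\label{al}
\end{gather}
\end{lemma}

\begin{proof}
Differentiation gives
\begin{equation}\label{dpi}
\frac{d}{ds}\pi_i(v)=\pi_i(w_s)-\mu'\pi_i(Z_0)-\zeta'\pi_i(Z_1)+O(\nu I/\mu).
\end{equation}
For $i=0,1$ the left side vanishes. Since $I\lesssim\delta$, it follows from \eqref{pi} that $\nu\lesssim\min\{\|w_s\|,\mu^{-1}\|w_s\|_{-1}\}$. Together with \eqref{Sw}, \eqref{basic} and \eqref{err}, this gives \eqref{nu}.

The adjoint of $-H$ with respect to $dX$ maps $\chi\Psi_2(y)$ to $\Lambda\mu^{-2}\chi\Psi_2(y)+O(\mu^{-1}e^{-c|y|}\mathbf 1_B)$. Hence $\mu^2\pi_2(-Hv)=\Lambda\alpha+O(\mu I)$. Also,
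\[
\mu^2|\pi_2(N)|\lesssim\mu^{-2}\int_Bv^2e^{-c|y|}\,dX\lesssim I^2,\qquad \mu^2|\pi_2(\cE)|\lesssim\mu^3\|\cE\|_\infty\lesssim\mu^2+\mu|\theta| .
\]
This proves \eqref{al0}. Finally, \eqref{dpi} with $i=2$ gives $\mu^2\alpha'=\mu^2\pi_2(\cS(w))+O(\mu^3+\mu\nu(\mu+I))$, and \eqref{al} follows from \eqref{nu} and \eqref{al0}.
\end{proof}

\section{Elliptic estimates for the remainder}\label{sec4}

At each fixed time we regard \eqref{Sw} as an elliptic equation for $v$. We need the following form of \eqref{nondeg}, which is proved in Appendix \ref{app}.

\begin{lemma}\label{lem-coer}
There are $c,C>0$ such that, for $\mu+|\theta|$ small and all symmetric $h$,
\[
\ip{Hh}h\ge c\|h\|_1^2-C\sum_{i=0}^2\pi_i(h)^2 .
\]
\end{lemma}

\begin{prop}\label{prop-ell}
There is $a=a(n)\in(0,1)$ such that
\begin{equation}\label{I}
I\lesssim\mu^a(D+\mu)+\mu|\theta| .
\end{equation}
Moreover,
\begin{equation}\label{v1}
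\|v\|_1^2\lesssim D\|v\|+\delta^4D^2+\mu^2\ell,\qquad \|v\|_1\lesssim D+\mu\sqrt\ell,\qquad \|w^3-W^3\|_{-1}\lesssim\delta^2D+\mu\sqrt\ell .
\end{equation}
\end{prop}

\begin{proof}
Let $0<a<1$ and $h=d^{-a}v$. Since $d\ge\mu$, we have $I\le\mu^a\|h/d\|\lesssim\mu^a\|h\|_1$. Integration by parts and \eqref{Sw} give
\[
\ip{Hh}h=\ip{\cE+N-\cS(w)}{d^{-a}h}+a^2\big\|h\,\nabla d/d\big\|^2 .
\]
By \eqref{err}, $\|d^{1-a}\cE\|\le C_a(\mu+\mu^{1-a}|\theta|)$. Put $Q=D+\mu+\mu^{1-a}|\theta|$. Using \eqref{hardy} and \eqref{basic}, we obtain
\[
\ip{Hh}h\le C_aQ\|h\|_1+C(\delta+a^2)\|h\|_1^2 ,
\]
with $C$ independent of $a$.

Next, $0\le(d/\mu)^a-1\le a\,d/\mu$. Hence \eqref{pi} gives
\[
|\pi_i(h)-\mu^{-a}\pi_i(v)|\lesssim a\|h/d\|\lesssim a\|h\|_1 .
\]
We have $\pi_0(v)=\pi_1(v)=0$. By \eqref{al0}, $|\alpha|\lesssim\mu D+\delta I+\mu^2+\mu|\theta|$, so that $\mu^{-a}|\pi_2(v)|\lesssim Q+\delta\|h\|_1$. Lemma \ref{lem-coer} and Young's inequality now yield
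\[
\|h\|_1^2\le C_aQ^2+C(\delta+a^2)\|h\|_1^2 .
\]
Fix $a$ small, and then $\delta_*$ small. We get $\|h\|_1\lesssim Q$, which proves \eqref{I}.

In particular $I\lesssim\delta^2D+\mu$. Testing the first form of \eqref{Sw} against $v$ gives
\[
\|v\|_1^2\le D\|v\|+C\big(\mu\sqrt\ell+I+\delta^2\|v\|_1\big)\|v\|_1 .
\]
This gives the first bound in \eqref{v1}. The second follows from $\|v\|\lesssim\|v\|_1$, and the third from \eqref{basic}.
\end{proof}

\section{Energy estimates for the remainder}\label{sec5}

We separate $w$ from its mean, and define
\[
A=-\frac{\bar w}{\sqrt2},\qquad g=w-\bar w,\qquad G=\|g\|_{-1}^2,\qquad F=E(w)-E_0,\qquad \cN=G+\delta F .
\]

\begin{prop}\label{prop-en}
We have
\begin{gather}
A'=-\tfrac12A-\tfrac\Theta2\mu+O\big(\delta\mu+\delta\|v\|\,\|v\|_1\big),\label{A}\\
c\|v\|_1^2-C(\alpha^2+\theta^2+\mu^2\ell)\le F\le C(\|v\|_1^2+\mu^2\ell),\label{F}\\
F'\le-\tfrac12D^2+\mu^4,\label{dF}\\
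\cN'+2\cN+\tfrac18\delta D^2\le C(\delta A^2+\mu^2\ell)+\delta'F.\label{dN}
\end{gather}
\end{prop}

\begin{proof}
Taking the mean of the equation gives $\bar w'=-\frac12\bar w+\frac\Theta{16\pi^2}\ip{w^3+f}1$. Now \eqref{A} follows from \eqref{table} and from
\[
\int W^2|v|\,m\lesssim\delta\mu^2\int d^{-5}m\lesssim\delta\mu,\qquad \int|v|^3m\le\delta\|v\|\,\|v/d\| .
\]
The expansion
\[
E(w)=E(W)-\ip\cE v+\tfrac12\ip{Hv}v+O(\delta\|v/d\|^2),
\]
together with Lemmas \ref{lem-err} and \ref{lem-coer}, gives \eqref{F}. The identity $F'=-\ip{\cS(w)}{\cS(w)+f}$ gives \eqref{dF}.

It remains to prove \eqref{dN}. By \eqref{F} and \eqref{v1}, $2F\le\frac14D^2+C(\|v\|^2+\mu^2\ell)$. Since $v=g+\bar w-W$, we deduce from \eqref{dF} that
\begin{equation}\label{dF2}
F'+2F+\tfrac14D^2\le C(\|g\|^2+A^2+\mu^2\ell).
\end{equation}
Next we test the equation for $w$ against $\cA^{-1}g$, which has mean zero. Using $W^3=\cA W+\cE$, we find
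\[
\tfrac12G'=-\|g\|^2+\ip Wg+\ip{\cE+(w^3-W^3)+f}{\cA^{-1}g}\le-\|g\|^2+C\|g\|\big(\mu\sqrt\ell+\delta^2D\big),
\]
by \eqref{err} and \eqref{v1}. By \eqref{gap}, $2G\le\frac43\|g\|^2$. Therefore
\[
G'+2G+\tfrac12\|g\|^2\le C(\mu^2\ell+\delta^4D^2).
\]
Adding $\delta$ times \eqref{dF2} gives \eqref{dN}, provided $\delta_*$ is small.
\end{proof}

Fix $\beta\in[0,p-1]$ and set
\[
\omega(s)=e^{-s/2}s^{-\beta}.
\]
Then $\mu\lesssim\delta\omega$, $\mu^2\ell\lesssim\delta\omega^2$ and $\omega\lesssim s^p\mu$. In the next two statements, the constants may also depend on those in the hypotheses.

\begin{lemma}\label{lem-dec}
Suppose that $|A|\le C\omega$ and $F\ge-C\omega^2$ on $[s_0,s_1)$, and that $\cN\le C\delta\omega^2$ at $s_0$. Then
\begin{equation}\label{decay}
G\lesssim\delta\omega^2,\qquad |F|\lesssim\omega^2,\qquad \int_J\frac{D^2}{\omega^2}\,ds\lesssim1
\end{equation}
on $[s_0,s_1)$, where $J$ is any subinterval of length at most $1$.
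\end{lemma}

\begin{proof}
Since $-\delta/s\le\delta'\le0$, the right side of \eqref{dN} is at most $C\delta\omega^2$. Also $(\delta\omega^2)'\ge-\frac32\delta\omega^2$. By comparison, $\cN\le C\delta\omega^2$ throughout. The first two bounds follow because $G\ge0$ and $F\ge-C\omega^2$. The third follows by integrating \eqref{dN} over $J$, where $\delta$ and $\omega$ vary by bounded factors.
\end{proof}

\section{The reduced equations for \texorpdfstring{$\mu$ and $\zeta$}{the parameters}}\label{sec6}

Let $\varepsilon=v-\bar w=g-W$. We introduce the corrected parameters
\[
\sigma_0=\frac{P(\mu)+\ip\varepsilon{Z_0}}{16\pi^2}-\frac45A,\qquad \sigma_1=\theta+\frac{\ip\varepsilon{Z_1}}{c_U}.
\]

\begin{prop}\label{prop-red}
Suppose that $|A|+|\theta|+|\alpha|\le C\omega$ on $[s_0,s_1)$, and that $\cN\le C\delta\omega^2$ at $s_0$. Then \eqref{decay} holds, $\|v\|_1\lesssim\omega$, and
\begin{gather}
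\sigma_0=\mu\ell-\tfrac45A+O(\delta^{1/8}\omega),\qquad \sigma_1=\theta+O(\delta^{1/8}\omega),\label{sig}\\
\sigma_0'=\tfrac34\sigma_0+e_0,\qquad \sigma_1'=\sigma_1+e_1,\qquad |e_0|+|e_1|\lesssim\delta^{1/8}(\omega+D).\label{dsig}
\end{gather}
\end{prop}

\begin{proof}
By \eqref{F}, $F\ge-C\omega^2$. So Lemma \ref{lem-dec} applies, and \eqref{F} then gives $\|v\|_1\lesssim\omega$. Consequently $\|\varepsilon\|_1\lesssim\omega$ and $\|\varepsilon\|_{-1}\lesssim\sqrt G+\mu\sqrt\ell\lesssim\delta^{1/2}\omega$. By the Cauchy--Schwarz inequality, \eqref{hardy} and \eqref{gap},
\begin{equation}\label{interp}
\int|\varepsilon|\,d^{-2}m\le\|d^{-3/2}\|\,\|\varepsilon\|^{1/2}\|\varepsilon/d\|^{1/2}\lesssim\|\varepsilon\|_{-1}^{1/4}\|\varepsilon\|_1^{3/4}\lesssim\delta^{1/8}\omega .
\end{equation}
This proves \eqref{sig}.

By \eqref{Sw}, the equation for $w=W+\bar w+\varepsilon$ reads
\[
\mu'Z_0+\zeta'Z_1+\varepsilon_s=\cE+3\bar wW^2-H\varepsilon+N+f-\big(\bar w'+\tfrac12\bar w\big).
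\]
We pair it with $Z_j$, $j=0,1$. By \eqref{A}, the last two terms contribute $O(\mu)$. By \eqref{err} and \eqref{interp},
\[
|\ip{H\varepsilon}{Z_j}|=|\ip\varepsilon{HZ_j}|\lesssim\delta^{1/8}\omega+|\theta|\sqrt\ell\,\|\varepsilon\|_1\lesssim\delta^{1/8}\omega .
\]
By \eqref{basic} and \eqref{I},
\[
|\ip N{Z_j}|\lesssim\|d^{-2}v\|\,\|v/d\|\lesssim\frac\omega\mu\,I\lesssim s^pI\lesssim\delta(\omega+D).
\]
On the left side, $\ip{\varepsilon_s}{Z_j}=\ip\varepsilon{Z_j}'+O(\nu\sqrt\ell\,\|\varepsilon\|_1)$. The errors in the products $\ip{Z_i}{Z_j}$ in \eqref{table} contribute $O(\nu\ell\omega)$. By \eqref{nu}, both of these errors are $O(\delta(\omega+D))$.

The remaining terms are listed in \eqref{table}. Since $\bar w=-\sqrt2A$, we obtain, up to errors $O(\delta^{1/8}(\omega+D))$,
\[
\big(P(\mu)+\ip\varepsilon{Z_0}\big)'=12\pi^2\mu\ell-16\pi^2A,\qquad
\big(c_U\theta+\ip\varepsilon{Z_1}\big)'=c_U\theta .
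\]
By \eqref{A}, $A'=-\frac12A+O(\delta\omega)$. Hence, up to errors of the same size,
\[
\sigma_0'=\tfrac34\mu\ell-A+\tfrac25A=\tfrac34\big(\mu\ell-\tfrac45A\big),\qquad \sigma_1'=\theta .
\]
Now \eqref{dsig} follows from \eqref{sig}.
\end{proof}

\section{Solving the reduced system}\label{sec7}

In Sections \ref{ss1}--\ref{ss3} we take
\[
p=1+\gamma,\qquad f=0,\qquad \delta=\frac1s,\qquad \omega=e^{-s/2}s^{-\gamma}=s\mu_*,\qquad \hat\omega=s^{-1/10}\omega,
\]
and $s_0=|\log T|$ large. All constants are independent of $s_0$.

\subsection{Choice of initial data}\label{ss1}

Fix a radial function $\Phi\in C_c^\infty(\{1<|y|<2\})$ with $\int\Phi\Psi_2=1$. Fix also a smooth cut-off $\varphi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For $\mathbf c=(c_0,c_1,c_2)\in[-2,2]^3$ we prescribe, at $s=s_0$,
\[
\mu\ell=\tfrac12\omega+c_0\hat\omega,\qquad \theta=c_1\hat\omega,\qquad
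w=W+c_2\,\frac{\hat\omega}\mu\,\Phi(y)-\frac{5\sqrt2}8\,\omega\,\varphi\Big(\frac{|X|}{s_0}\Big),
\]
where $\mu$ is the small root of the first equation. This defines a smooth compactly supported function on $\R^n$, radial in $x^*$ and in $z$. Condition \eqref{dec} holds because $\Psi_0,\Psi_1$ have integral zero and vanish on the support of $\Phi$. At $s_0$ we have
\begin{equation}\label{init}
\begin{gathered}
\mu=\mu_*\big(1+O(s_0^{-1/10})\big),\qquad A=\tfrac58\omega+O(\mu),\qquad \alpha=c_2\hat\omega+O(\mu\omega),\\
\|v\|_\infty\lesssim s_0,\qquad \|dv\|_\infty+\|v\|_1\lesssim\omega,\qquad \|g\|\lesssim\mu\sqrt\ell .
\end{gathered}
\end{equation}
In particular, $\cN\le C\delta\omega^2$ at $s_0$, by \eqref{F}.

Let $w$ be the solution with these data. Let $[s_0,s_1)$ be the maximal interval on which it exists, the decomposition \eqref{dec} continues, and
\begin{equation}\label{boot}
\tfrac12<\frac\mu{\mu_*}<2,\qquad \tfrac12<\frac A\omega<1,\qquad |\theta|+|\alpha|<\omega,\qquad \|dv\|_\infty<\frac1s .
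\end{equation}
By \eqref{init}, $s_1>s_0$. On this interval $w$ is tubular and Proposition \ref{prop-red} applies.

The errors $e_j$ are small only after integration in time. We therefore set
\[
R_j(s)=\int_{s_0}^se^{\tau-s}\,\frac{e_j(\tau)}{\hat\omega(\tau)}\,d\tau,\qquad
\eta_j=\frac{\sigma_j}{\hat\omega}-R_j\quad(j=0,1),\qquad \eta_2=\frac\alpha{\hat\omega},
\]
and $|\eta|=\max_j|\eta_j|$. Since $\frac18-\frac1{10}=\frac1{40}$, it follows from \eqref{dsig}, \eqref{decay}, \eqref{sig} and \eqref{init} that
\begin{equation}\label{eta0}
|R_j|\lesssim s_0^{-1/40},\qquad \eta(s_0)=\mathbf c+O(s_0^{-1/40}).
\end{equation}
Moreover, \eqref{dsig} and \eqref{al} give
\begin{gather*}
\eta_0'=\big(\tfrac54+O(\tfrac1s)\big)(\eta_0+R_0)+R_0,\qquad
\eta_1'=\big(\tfrac32+O(\tfrac1s)\big)(\eta_1+R_1)+R_1,\\
\mu^2\eta_2'=(\Lambda+O(\mu^2))\,\eta_2+O(s^{1/10}\omega).
\end{gather*}
Hence, for $s_0$ large,
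\begin{equation}\label{trans}
\eta_j\eta_j'>0\quad\text{whenever }|\eta_j|\ge1,\qquad j=0,1,2 .
\end{equation}

\subsection{Closing the estimates}

\begin{prop}\label{prop-boot}
Let $s_0$ be large, and suppose that $|\eta|\le1$ on $[s_0,s_1)$. Then $s_1=\infty$, the ratio $\mu/\mu_*$ has a positive limit, and
\begin{equation}\label{point}
|v|\lesssim e^{-s/5}/d .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the parameters.} By \eqref{eta0} and \eqref{sig},
\[
|\theta|+|\alpha|+|\mu\ell-\tfrac45A|\lesssim\hat\omega .
\]
Thus $\mu=\frac{8A}{5s}(1+O(s^{-1/10}))$. Inserting this in \eqref{A} gives
\[
\frac{A'}A=-\frac12-\frac{4\Theta}{5s}+O(s^{-11/10})=\frac{\omega'}\omega+O(s^{-11/10}).
\]
The error is integrable. Hence $A/\omega=\frac58+O(s_0^{-1/10})$ and $\mu/\mu_*=1+O(s_0^{-1/10})$, and both ratios converge if $s_1=\infty$.

\smallskip
\emph{Step 2: near the sphere.} In $B$ we have
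\[
v_s-\Delta v-b\cdot\nabla v=\big(w^2+wW+W^2-\tfrac12\big)v+\cE-\mu'Z_0-\zeta'Z_1 .
\]
The coefficient of $v$ is $O(\mu^{-2})$. By \eqref{nu}, $\nu\lesssim\omega/\mu\lesssim s$, so the last three terms are $O(s\mu^{-2})$.

Let $|X-q|\le\frac12$. Consider the backward parabolic cylinder of radius $\mu_*(s)$ with vertex $(X,s)$, cut off at time $s_0$. After rescaling this cylinder to unit size, the equation has bounded coefficients. The standard local maximum estimate \cite[Chapter VI]{Lie} bounds the value at the vertex by the $L^4$ norm of the solution and the suprema of the source and of the initial value. This gives
\[
|v(X,s)|\lesssim\mu^{-1}\sup_\tau\|v(\tau)\|_{L^4(B)}+s+\|v(s_0)\|_\infty ,
\]
where $\tau$ ranges over the times in the cylinder. By \eqref{hardy}, $\|v\|_{L^4(B)}\lesssim\omega\lesssim s\mu$. Therefore
\begin{equation}\label{inner}
|v|\lesssim s\qquad\text{for }|X-q|\le\tfrac12 .
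\end{equation}
This implies \eqref{point} in the region $|X-q|\le e^{-s/4}$, where $d\lesssim e^{-s/4}$.

\smallskip
\emph{Step 3: away from the sphere.} Let $\Gamma=\chi/|X-q|$. In $B\setminus\{q\}$ we have $-\Delta|X-q|^{-1}=|X-q|^{-3}$ and $|b|\lesssim|X-q|$. Hence $\cA\Gamma\ge\frac12\Gamma+\frac12\Gamma^3-C$ for $X\ne q$. The function $V=e^{-s/5}(\Gamma+K)$ therefore satisfies
\[
V_s+\cA V-V^3\ge e^{-s/5}\Big[\tfrac12\Gamma^3-C+\tfrac3{10}K-4e^{-2s/5}(\Gamma^3+K^3)\Big]\ge0 ,
\]
if we fix $K$ large and then take $s_0$ large.

In the region $|X-q|\ge e^{-s/4}$ we have $W\lesssim e^{-s/4}\Gamma$ and $\Gamma+K\lesssim1/d$. On its lateral boundary, \eqref{inner} gives $|w|\le Cs\le e^{s/20}\le V$. At time $s_0$ we have $|w|\le W+C\omega\le V$ in the region. We apply the comparison principle to $\pm w$ in the corresponding subset of $\R^n$, where the axis is not a boundary. It yields $|w|\le V$. Thus $|v|\le V+W\lesssim e^{-s/5}/d$, and \eqref{point} holds everywhere.

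\smallskip
For $s_0$ large we have strictly improved every inequality in \eqref{boot}. If $s_1$ were finite, $w$ would be bounded up to $s_1$. The solution, the decomposition and \eqref{boot} would then extend beyond $s_1$. Hence $s_1=\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{ss3}

Suppose that for every $\mathbf c\in[-2,2]^3$ there is a first time $s^*(\mathbf c)\in[s_0,s_1)$ at which $|\eta|\ge1$. By \eqref{trans} and continuous dependence on the data, $s^*$ is continuous. So $\mathbf c\mapsto\eta(s^*(\mathbf c))$ is a continuous map from the cube to $\R^3\setminus\{0\}$. On the boundary of the cube, \eqref{eta0} shows that $s^*=s_0$ and that the map is within $O(s_0^{-1/40})$ of the identity. Its Brouwer degree at $0$ is therefore $1$, a contradiction. Hence Proposition \ref{prop-boot} applies for some $\mathbf c$.

Let $u$ be the corresponding solution of \eqref{eq} in $\R^n\times[0,T)$, and put $\la=\mu\sqrt{T-t}$ and $\xi=\zeta\sqrt{T-t}$. The laws for $\la$ and $\xi$ follow from the convergence of $\mu/\mu_*$ and from $|\theta|<\omega$. Since $|W-U_{\mu,\zeta}|\lesssim\mu$, estimate \eqref{point} gives \eqref{close} in $\R^n$ with $\epsilon(t)=C(T-t)^{1/5}$. In particular $\la\|u\|_\infty\to2\sqrt2$, so $u$ has type II blow-up at time $T$.

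For $|x|\ge(q+1)\sqrt{T-t}$, estimate \eqref{point} gives $|u|^3\lesssim(T-t)^{-9/10}$, which is integrable in time. On the complementary ball $|w|\lesssim1/d$, so the integral of $|u|^3$ over that ball is bounded. The heat kernel is bounded at any fixed positive distance from its pole. Duhamel's formula, started at a time close to $T$, now shows that $u$ stays bounded outside every neighborhood of the origin. By parabolic regularity it is smooth there up to $t=T$.

If $\Omega$ is bounded, we restrict $u$ to $\Omega$ and take its trace on $\partial\Omega\times[0,T]$ as boundary data. \qed

\subsection{Proof of Theorem \ref{thm2}}

\emph{Step 1: reduction to a tubular solution.} By scaling we may assume $\kappa=1$. Let $\psi(x)=\varphi(4|x|/r_0)$ and $w=\sqrt{T-t}\,\psi u$. Then $w_s=\cS(w)+f$, with
\[
f=(T-t)^{3/2}\big[(\psi-\psi^3)u^3-2\nabla_x\psi\cdot\nabla_xu-u\,\Delta_x\psi\big].
\]
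Near the annulus $r_0/4\le|x|\le r_0/2$ we have $|u|\lesssim(T-t)^{-1/2}$ by \eqref{close}. Interior estimates give $|\nabla_x u|\lesssim(T-t)^{-1}$ there. So $f$ is bounded and supported in $|X|\ge r_0e^{s/2}/4$, and $\|f\|\lesssim\exp(-ce^s)$.

By \eqref{close} and Section \ref{sec3}, for large $s$ there is a decomposition \eqref{dec} with $\mu/\mu_*\to1$ and $|\theta|+\|dv\|_\infty\le\delta_0(s)$. Here $\delta_0$ can be chosen continuous and nonincreasing on $[0,\infty)$, with limit $0$. Put $\delta(s)=s^{-1}\big(1+\int_0^s\delta_0\big)$. Then $\delta\ge\max\{\delta_0,1/s\}$, $\delta\to0$, and $\delta'=(\delta_0-\delta)/s\in[-\delta/s,0]$. Hence $w$ is tubular on some interval $[s_0,\infty)$. From now on constants may depend on $u$.

\smallskip
\emph{Step 2: the mean.} Since $\alpha,\theta\to0$, \eqref{F} gives $\liminf_{s\to\infty}F\ge0$. Integrating \eqref{dF}, we get
\begin{equation}\label{Fpos}
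F(s)\ge\frac12\int_s^\infty D^2\,d\tau-Ce^{-2s}.
\end{equation}
In particular $\cN\ge-Ce^{-2s}$ and $\delta'F\le Ce^{-2s}$. By \eqref{A}, \eqref{v1} and $\|v\|\lesssim\delta$,
\[
(A^2)'\le-\tfrac78A^2+C(\mu^2\ell+\delta^4D^2).
\]
Adding \eqref{dN}, and using $\mu^2\ell\lesssim e^{-s}$, we obtain for large $s$
\[
(\cN+A^2)'\le-\tfrac34(\cN+A^2)+Ce^{-s}.
\]
Thus $F\le Cse^{-3s/4}$. By \eqref{Fpos} and \eqref{v1}, $\int_s^\infty\|v\|_1^2\,d\tau\lesssim e^{-2s/3}$, and so $\int_s^\infty e^{\tau/2}\|v\|_1^2\,d\tau\lesssim e^{-s/6}$. Equation \eqref{A} says that
\[
(e^{s/2}A)'=-\tfrac12(\Theta+o(1))\,s^{-p}+O(e^{s/2}\|v\|_1^2).
\]
Since $p>1$, there is a constant $A_\infty$ such that
\begin{equation}\label{Ainf}
e^{s/2}A(s)=A_\infty+\frac{\Theta+o(1)}{2(p-1)}\,s^{1-p}.
\end{equation}

\smallskip
\emph{Step 3: the scale.} Let $\omega=e^{-s/2}s^{-\beta}$ with $\beta\in[0,p-1]$. We claim that
\begin{equation}\label{claim}
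|A|\lesssim\omega\qquad\Longrightarrow\qquad \mu\ell-\tfrac45A=o(\omega).
\end{equation}
Indeed, by \eqref{Fpos}, Lemma \ref{lem-dec} applies. Since $\theta\to0$, it follows from \eqref{nu} and \eqref{decay} that $|\theta(s)|\le\int_s^\infty\nu\,d\tau\lesssim\omega(s)$. By \eqref{F}, $\|v\|_1^2\lesssim\alpha^2+\omega^2$. So \eqref{al} becomes
\[
\mu^2\alpha'=\Lambda\alpha+O(\alpha^2+\omega^2).
\]
If $|\alpha|\ge\omega$ at some sufficiently large time, then $|\alpha|$ increases from that time on. This contradicts $\alpha\to0$. Hence $|\alpha|\lesssim\omega$, and Proposition \ref{prop-red} applies. As $\sigma_0$ is bounded, \eqref{dsig} and \eqref{decay} give
\[
\sigma_0(s)=-\int_s^\infty e^{\frac34(s-\tau)}e_0(\tau)\,d\tau=O(\delta^{1/8}\omega).
\]
Together with \eqref{sig}, this proves \eqref{claim}.

\smallskip
\emph{Step 4: conclusion.} We have $\mu\ell=(\frac12+o(1))e^{-s/2}s^{1-p}$. By \eqref{Ainf} we may use \eqref{claim} with $\beta=0$, and this gives $A_\infty=0$. We may then use \eqref{claim} with $\beta=p-1$, and this gives
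\[
\frac12=\frac45\cdot\frac{\Theta}{2(p-1)} .
\]
Thus $p=1+\frac45\Theta$. Finally, \eqref{Ainf} shows that $\bar w=-\sqrt2A<0$ for large $s$. So $u(\cdot,t)$ takes negative values, while by \eqref{close} it is positive on the sphere $r=\xi(t)$, $z=0$. \qed

\appendix
\section{Proofs of technical lemmas}\label{app}

\begin{proof}[Proof of Lemma \ref{lem-err}]
All the functions involved are supported in $B$. There $|b|\lesssim d+|\theta|$, and $\chi^im=1+O(d+|\theta|)$ for each fixed $i$. The equations for $U$ and $Y_j$ give
\[
\cE=b\cdot\nabla W-\tfrac12W+O(\mu),\qquad -HZ_j=b\cdot\nabla Z_j-\tfrac12Z_j+O(1),
\]
where the errors come from the cut-off. With \eqref{hardy}, this proves \eqref{err}.

To obtain the last three rows of \eqref{table}, apart from $\|Z_0\|^2$, we replace $\chi^im$ by $1$. We then use that $Y_1$ is odd in $y_1$, and that
\[
\int_{\R^4}U_{\mu,\zeta}^3=8\sqrt2\pi^2\mu,\qquad \int_{\R^4}3U_{\mu,\zeta}^2\,\partial_\mu U_{\mu,\zeta}=8\sqrt2\pi^2 .
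\]

Let $\rho=|X-\zeta|$. For $\rho\ge\mu$, each of the three functions
\[
\mu^{-1}U_{\mu,\zeta},\qquad -\tfrac12\mu^{-1}\rho\,\partial_\rho U_{\mu,\zeta},\qquad \partial_\mu U_{\mu,\zeta}
\]
equals $2\sqrt2\rho^{-2}+O(\mu^2\rho^{-4})$. For $\rho\le\mu$ each is $O(\mu^{-2})$. Since $|\mathbb S^3|=2\pi^2$, the product of any two of them has integral $16\pi^2\ell+O(1)$ over $\{\rho<1\}$.

Define $P$ by $P(0)=0$ and $P'(\mu)=\|Z_0\|^2\big|_{\zeta=q}$. Then $P'=16\pi^2\ell+O(1)$, and so $P=16\pi^2\mu\ell+O(\mu)$. As $\chi^2m$ is Lipschitz and compactly supported, moving the center from $q$ to $\zeta$ changes $\|Z_0\|^2$ by $O(|\theta|\ell)$.

By \eqref{Db}, $b(X)=(-\theta,0)+\nabla b(q)(X-\zeta)+O(d^2+\theta^2)$ in $B$. Therefore
\[
\cE=\theta Z_1+\chi\,\cE_0+O(\mu d^{-1}+\mu\theta^2d^{-3}),\qquad
\cE_0=\big(\nabla b(q)(X-\zeta)\big)\cdot\nabla U_{\mu,\zeta}-\tfrac12U_{\mu,\zeta}.
\]
The remainder contributes $O(\mu+\theta^2)$ to $\ip\cE{Z_j}$. Since $|\cE_0|\lesssim\mu d^{-2}$, we have $\ip{\chi\cE_0}{Z_1}=O(\mu)$, and the formula for $\ip\cE{Z_1}$ follows. The trace of $\nabla b(q)$ is $-\frac52$, so the mean of $\cE_0$ on spheres about $\zeta$ is $-\frac58\rho\,\partial_\rho U_{\mu,\zeta}-\frac12U_{\mu,\zeta}$. Hence
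\[
\ip{\chi\cE_0}{Z_0}=\big(\tfrac54-\tfrac12\big)16\pi^2\mu\ell+O(\mu+|\theta|\mu\ell).
\]
Since $|\theta|\mu\ell\lesssim\theta^2+\mu$, this completes the proof of \eqref{table}.

Finally, $E(W)=\frac14\int W^4m-\frac12\ip\cE W$. We expand $\chi^4m$ to first order about $\zeta$. The linear term integrates to zero, so $\frac14\int W^4m=m(\zeta)E_0+O(\mu^2)$. By \eqref{err}, $|\ip\cE W|\lesssim\mu^2\ell+\mu|\theta|$. Since $m(\zeta)=1-\frac12\theta^2+O(|\theta|^3)$, Young's inequality gives \eqref{EW}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-coer}]
Suppose the lemma fails. Then there are $\mu_j\to0$, $\zeta_j\to q$ and symmetric functions $h_j$ such that
\[
\|h_j\|_1=1,\qquad \ip{Hh_j}{h_j}+j\sum_i\pi_i(h_j)^2\le1/j .
\]
By \eqref{hardy}, $\ip{Hh_j}{h_j}$ is bounded below, so $\pi_i(h_j)\to0$.

Put $\phi_j(y)=\mu_jh_j(\zeta_j+\mu_jy)$. By \eqref{hardy} and $m(q)=1$, a subsequence converges, weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$, to some $\phi\in L^4(\R^4)$ with $\int|\nabla\phi|^2\le1$. Thus $\phi\in\dot H^1$, and $\phi$ is even in the last three variables.

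Again by \eqref{hardy}, the contributions of the region $|y|>R$ to $\int W^2h_j^2m$ and to $\pi_i(h_j)$ tend to zero as $R\to\infty$, uniformly in $j$. Therefore
\[
3\int U^2\phi^2=\lim_j\big(1-\ip{Hh_j}{h_j}\big)\ge1,\qquad \int\phi\Psi_i=0\quad(i=0,1,2).
\]
So equality holds in \eqref{nondeg}. By evenness, $\phi$ is a combination of $Y_0$ and $Y_1$. Orthogonality to $\Psi_0$ and $\Psi_1$ forces $\phi=0$, which contradicts $3\int U^2\phi^2\ge1$.
\end{proof}

\end{document}
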